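# Like Sign Top Pair Production Beyond One Half: $e^+e^-\to S_1S_2\to tt\bar c\bar c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Lin observed that $e^+e^-\to HA$, followed by $H,A\to t\bar c,\ \bar tc$, gives like sign top pairs in half of the events, a quarter for each charge. We show that these numbers are ceilings of the aligned two Higgs doublet model, even with $CP$ violation and overlapping resonances, and that one more doublet removes them. In an explicit three doublet scenario, over a finite range of collider energy, the fraction of neutral Higgs pairs that go into $tt\bar c\bar c$ alone can be made arbitrarily close to 100%. At higher energy, where all pairs have equal phase space, we prove that the least upper bound on the like sign fraction with $n$ extra doublets is exactly $1-1/(2n)$.

## 1. Introduction

Thirty years ago Hou and Lin [1,2] pointed out that neutral scalars with top–charm couplings would let a linear collider make two top quarks of the same charge. An isolated real scalar decays equally often to $t\bar c$ and $\bar tc$. When these modes dominate,

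$$\sigma(tt\bar c\bar c)=\sigma(\bar t\bar tcc)\simeq\tfrac14\,\sigma(e^+e^-\to HA).\tag{1}$$

The subject has since grown in several directions: 1) like sign tops from $cg\to tA$ [3]; 2) single top production by vector boson fusion [4]; 3) cancellation between $H$ and $A$ amplitudes near degeneracy [5]; 4) direct LHC searches [6,7]; 5) links to baryogenesis and spontaneous $CP$ violation [8,9]. It is also known that mixing of nearly degenerate states can give $CP$ asymmetries of order one [10], including like sign dilepton asymmetries of oscillating pairs [11]. To our knowledge, however, eq. (1) remains the largest like sign top yield per Higgs pair in the literature.

Our question is how large this yield can be. Let $F_{++}$ and $F_{--}$ be the fractions of neutral Higgs pairs that end as $tt\bar c\bar c$ and $\bar t\bar tcc$, and let $n$ be the number of extra doublets. We find the following.

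- For $n=1$, $F_{++}\le\frac14$ and $F_{--}\le\frac14$.
- For $n=2$, $F_{++}$ can approach $1$ between two production thresholds. This doubles the like sign yield of eq. (1) and quadruples the $tt$ yield.
- When all pairs have equal phase space, $\sup\,(F_{++}+F_{--})=1-1/(2n)$.

We set up the model and derive the first statement, then construct the scenario behind the second, and finally prove the third. As in refs. [1,2], we work at leading order and keep only the doubly resonant amplitudes. Unlike those papers, we retain all interference between resonances.

## 2. The Model

Let $\Phi_0$ carry the whole vacuum expectation value $v/\sqrt2$. The extra doublets $\Phi_a$, $a=1,\dots,n$, have neutral components $\phi_a=(H_a+iA_a)/\sqrt2$. We assume alignment, so that they do not mix with the 125 GeV boson. This is the $\sin\alpha\to0$ limit of ref. [1].

The potential contains

$$Y_{ab}\,\Phi_a^\dagger\Phi_b+\tfrac12\left[\Lambda_{ab}(\Phi_0^\dagger\Phi_a)(\Phi_0^\dagger\Phi_b)+{\rm H.c.}\right],\tag{2}$$

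with $Y$ Hermitian and $\Lambda$ complex symmetric. These terms give $Y_{ab}\phi_a^*\phi_b+\frac{v^2}{4}(\Lambda_{ab}\phi_a\phi_b+{\rm H.c.})$, the most general real quadratic form. Hence any positive real symmetric mass matrix $\mathcal M^2$ for the $N=2n$ fields $(H_1,A_1,\dots,H_n,A_n)$ can be realized.

The $Z$ boson couples to $\sum_aH_a\overleftrightarrow{\partial_\mu}A_a$, that is, through the matrix

$$\epsilon=\bigoplus_{a=1}^n\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{3}$$

Define the antiunitary map $\Theta w=\epsilon w^*$, and write $\tilde O=\Theta O\Theta^{-1}=\epsilon O^*\epsilon^T$. Then $\Theta^2=-1$ and $\langle w|\Theta w'\rangle=-\langle w'|\Theta w\rangle$. In particular, $\Theta w$ is orthogonal to $w$.

The top–charm couplings are

$$-\mathcal L=\sum_a\left(\rho^a_{tc}\,\bar t_Lc_R+\rho^a_{ct}\,\bar c_Lt_R\right)\phi_a^*+{\rm H.c.}\tag{4}$$

We label $t\bar c$ by $+$, $\bar tc$ by $-$, and all other decay modes by $0$. We neglect $m_c$, so the two charm chiralities do not interfere. At invariant mass $m$ the partial width matrices are

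$$\Gamma_+=\gamma_0\,(uu^\dagger+u'u'^\dagger),\qquad\Gamma_-=\Gamma_+^*,\qquad\gamma_0=\frac{3m}{16\pi}\left(1-\frac{m_t^2}{m^2}\right)^2.\tag{5}$$

In the $(H_a,A_a)$ plane, $u=\rho_{tc}^{a*}(1,i)/\sqrt2$ and $u'=\rho_{ct}^a(1,-i)/\sqrt2$. Both $u$ and $u'$ are eigenvectors of $\epsilon$, so

$$\Gamma_-=\tilde\Gamma_+.\tag{6}$$

The total width matrix $\Gamma=\Gamma_++\Gamma_-+\Gamma_0$ is real and symmetric. The matrix $\Gamma_0\ge0$ is otherwise arbitrary.

With self energies evaluated at $p^2=m^2$, the propagator matrix [10] is $R(\omega)/2m$, where

$$R(\omega)=(\omega-\mathcal H)^{-1},\quad\mathcal H=M-\tfrac i2\Gamma,\quad\omega=\frac{p^2-m^2}{2m},\quad M=\frac{\mathcal M^2-m^2}{2m}.\tag{7}$$

Dispersive parts are included in $M$. We assume that every state decays.

## 3. Low Energy and LHC Constraints

Our upper bounds hold for all values of the couplings. The explicit scenario needs only one Yukawa coupling, $\rho\equiv\rho^1_{tc}$. This is the less constrained chirality: $B$ physics strongly limits $\rho_{ct}$ but only mildly limits $\rho_{tc}$ [12].

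With this choice, the parity $\Phi_a\to-\Phi_a$, $c_R\to-c_R$ need be broken only by the charm mass. It protects alignment and forbids couplings of the new scalars to $t\bar t$, $b\bar b$ and leptons. The charged scalar masses can be adjusted with further quartic couplings. We take them unmixed, each degenerate with the heavier neutral member of its doublet. This removes the leading contribution to the $T$ parameter and closes the decays of neutral into charged scalars.

CMS excludes $m_A<340$ GeV for $\rho_{tc}=0.4$ and $m_A-m_H=50$ GeV [7]. For illustration we shall use $\rho=0.2$, where resonant $cg\to tH,\ tA$ rates are four times smaller. We have not made a global fit or recast the LHC searches.

## 4. Production Process and the Two Doublet Ceiling

The amplitude for $Z^*$ to make two scalars, which then decay, is the matrix $R(\omega_1)\,\epsilon\,R(\omega_2)^T$ contracted with the two decay vertices. Squaring gives, for the ordered pair of channels $(f,g)$,

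$$\sigma_{fg}=\int\frac{d\omega_1d\omega_2}{(2\pi)^2}\,\sigma_0\;\tfrac12{\rm Tr}\left[K_f(\omega_1)\tilde K_g(\omega_2)\right],\qquad K_f=R^\dagger\Gamma_fR.\tag{8}$$

Here $\sigma_0$ is the usual $HA$ cross section [13] for squared masses $p_1^2$ and $p_2^2$,

$$\sigma_0=\frac{G_F^2M_Z^4}{96\pi s}\,\frac{1+(1-4s_W^2)^2}{(1-M_Z^2/s)^2}\,\beta^3,\qquad\beta^2=1-\frac{2(p_1^2+p_2^2)}s+\frac{(p_1^2-p_2^2)^2}{s^2},\tag{9}$$

and it vanishes outside the physical region. The fractions are $F_{fg}=\sigma_{fg}/\sum_{f'g'}\sigma_{f'g'}$.

Put $U(t)=e^{-i\mathcal Ht}$ and define

$$E_f=\int\frac{d\omega}{2\pi}K_f(\omega)=\int_0^\infty dt\;U^\dagger\Gamma_fU.\tag{10}$$

Then $\langle w|E_f|w\rangle$ is the probability that the state $w$ decays to $f$. Integrating the time derivatives of $U^\dagger U$ and $U^\dagger\Gamma_fU$ gives

$$E_f\ge0,\qquad\sum_fE_f=1,\qquad\tfrac12\{\Gamma,E_f\}-i[M,E_f]=\Gamma_f.\tag{11}$$

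We say that the pairs have *equal phase space* when all splittings and widths are small compared with $m-m_t$ and $\sqrt s-2m$. The ratios of splittings to widths remain arbitrary. In this regime $\sigma_0$ comes out of the integral, and

$$F_{fg}=\frac1N\,{\rm Tr}\,(E_f\tilde E_g).\tag{12}$$

Now take $n=1$. For a Hermitian $2\times2$ matrix, $\tilde E$ is the adjugate of $E$, so $F_{\pm\pm}=\det E_\pm$. Eq. (5) gives $\Gamma_++\Gamma_-=\gamma\,\mathbb 1$ and ${\rm Tr}\,\Gamma_\pm=\gamma$, with $\gamma=\gamma_0(|\rho_{tc}|^2+|\rho_{ct}|^2)$. Since $\mathcal H$ is symmetric, $U^*=U^\dagger$. Taking the complex conjugate of a real trace, we find

$${\rm Tr}\,E_+=\int dt\,{\rm Tr}(\Gamma_+UU^\dagger)=\int dt\,{\rm Tr}(\Gamma_-U^\dagger U)=\frac1\gamma{\rm Tr}\left[\Gamma_-(E_++E_-)\right]\le1.\tag{13}$$

The same holds for $E_-$. A positive $2\times2$ matrix of trace at most 1 has determinant at most $\frac14$. Therefore

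$$\boxed{F_{++}\le\tfrac14,\qquad F_{--}\le\tfrac14\qquad(n=1)}\tag{14}$$

for any $CP$ violation and any other decay modes.

Running near threshold does not help. For $2\times2$ matrices $\mathcal H\epsilon+\epsilon\mathcal H^T=({\rm Tr}\,\mathcal H)\,\epsilon$, so with $\Omega=\omega_1+\omega_2$,

$$R(\omega_1)\,\epsilon\,R(\omega_2)^T=\frac{R(\omega_1)\,\epsilon+\epsilon\,R(\omega_2)^T}{\Omega-{\rm Tr}\,\mathcal H}.\tag{15}$$

For overlapping narrow resonances the last term of $\beta^2$ is negligible, and $\sigma_0$ depends only on $\Omega$. Square eq. (15) and integrate over $\omega_1$ at fixed $\Omega$. Each cross term falls as $\omega_1^{-2}$ and has all its poles in one half plane, so it vanishes. The direct terms in the numerator integrate to constants. All channels thus share the line shape $|\Omega-{\rm Tr}\,\mathcal H|^{-2}$, and the fractions do not depend on $s$. If instead the resonances are well separated, each decays symmetrically and eq. (14) is immediate.

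We shall need one special case. If $\Gamma_0=0$, then in the mass basis $\Gamma_\pm=\frac\gamma2(1\pm\xi\sigma_y)$ and $(E_\pm)_{jk}=(\Gamma_\pm)_{jk}/[\gamma-i(M_j-M_k)]$. Hence

$$F_{\pm\pm}=\frac14\left(1-\frac{\xi^2}{1+x^2}\right),\qquad x=\frac{M_2-M_1}\gamma,\qquad\xi=\frac{|\rho_{tc}|^2-|\rho_{ct}|^2}{|\rho_{tc}|^2+|\rho_{ct}|^2}.\tag{16}$$

For $\xi=1$ this is the familiar result for a $C$-odd neutral meson pair [14]. Its zero at $x=0$ is the cancellation of ref. [5], and $x\to\infty$ gives eq. (1).

## 5. Decay Scenario with Three Doublets

Take $n=2$ and rename the fields $(H,A,S_1,S_2)$. Only the first extra doublet has a Yukawa coupling, so $\Gamma_0=0$ and $\Gamma=\gamma\,{\rm diag}(1,1,0,0)$, with $\gamma=\gamma_0|\rho|^2$. Choose

$$M=\begin{pmatrix}0&\gamma/2&0&0\\\gamma/2&\mu&\kappa&0\\0&\kappa&0&\delta\\0&0&\delta&0\end{pmatrix},\tag{17}$$

with $\mu>0$ and small nonzero $\kappa,\delta$. For $\mu\gg\gamma$, three states lie near $m$ and the fourth has $m_A^2\simeq m^2+2m\mu$.

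The $Z$ makes $S_1S_2$ pairs at full strength, but they decay only through mixing. They do decay: an eigenvector of $\mathcal H$ with a real eigenvalue would have no $H$ or $A$ component, and the tridiagonal form then forces it to vanish.

Let $\psi=R(\omega)e_j$, where $e_j$ is the unit vector along $S_1$ or $S_2$. The first row of $(\omega-\mathcal H)\psi=e_j$ reads $(\omega+i\gamma/2)\psi_H=(\gamma/2)\psi_A$. By eq. (5) the decay amplitudes are proportional to $\psi_H\mp i\psi_A$, so

$$\frac{\mathcal A(S_j\to\bar tc)}{\mathcal A(S_j\to t\bar c)}=\frac{\psi_H+i\psi_A}{\psi_H-i\psi_A}=\frac{i\omega}{\gamma-i\omega},\tag{18}$$

up to a constant phase. This holds to all orders in $\kappa$ and $\delta$. *The $\bar tc$ amplitudes of both states vanish at $\omega=0$, where both have their mass.*

The reason is rescattering. The combination of $t\bar c$ and $\bar tc$ that couples to $H$ has a $90^\circ$ phase shift at the $H$ peak. The combination that couples to a distant $A$ has almost none. A narrow scalar on that peak, with equal rates into the two combinations, therefore decays to a single top charge. This is an instance of Pilaftsis's resonant $CP$ violation [10]. What eq. (17) adds is that it acts completely, and with the same sign, on both members of a pair made by the $Z$.

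To include the finite widths, note that the line shape of any basis state $j$,

$$\nu_j(\omega)=\frac1{2\pi}(R^\dagger\Gamma R)_{jj}=-\frac1\pi\,{\rm Im}\,R_{jj}(\omega),\tag{19}$$

is a probability density. For $j=S_1,S_2$, eq. (18) says that a fraction $\omega^2/(\gamma^2+2\omega^2)$ of it goes to $\bar tc$. Since $R$ is analytic in the upper half plane, closing the contour there gives

$$(E_-)_{jj}=\int d\omega\,\frac{\omega^2\,\nu_j(\omega)}{\gamma^2+2\omega^2}=\frac12\left[1+b\,{\rm Im}\,R_{jj}(ib)\right],\qquad b=\frac\gamma{\sqrt2}.\tag{20}$$

Eliminating $H$ and $A$ gives $S_1$ the self energy

$$\Pi(\omega)=\kappa^2\left[\omega+\frac{i\gamma}2-\mu-\frac{\gamma^2/4}{\omega+i\gamma/2}\right]^{-1},\qquad\Pi(ib)=\frac{\kappa^2}{2ib-\mu}.\tag{21}$$

With $q=b^2+\delta^2$ and $r=2q+\kappa^2$, inversion of the remaining $2\times2$ block yields

$$\sum_{j=S_1,S_2}R_{jj}(ib)=\frac{2ib-\Pi}{ib\,(ib-\Pi)-\delta^2}=-\frac{4b^2+\kappa^2+2ib\mu}{q\mu-ibr}.\tag{22}$$

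Let $E'_f$ be the $(S_1,S_2)$ block of $E_f$. The summed wrong sign probability is then

$$\chi\equiv{\rm Tr}\,E'_-=\frac{\mu^2q\,\delta^2+b^2r\,(2\delta^2+\kappa^2/2)}{\mu^2q^2+b^2r^2}\;\simeq\;\frac{2\delta^2}{\gamma^2}+\frac{\kappa^2}{2\gamma^2+\mu^2},\tag{23}$$

where the last form applies for $\kappa,\delta\ll\gamma$.

Now run the collider in the window

$$2m<\sqrt s<m+m_A,\tag{24}$$

and take the narrow width limit $\gamma,\kappa,\delta\to0$ at fixed $\mu$ and $s$. The Fourier transform of $\nu_j$ is $U_{jj}(t)$ for $t\ge0$. Hence $\nu_A$ concentrates at $\omega=\mu$, and the other three line shapes concentrate at $\omega=0$.

The amplitude is the sum of an $HA$ term and an $S_1S_2$ term, from the two blocks of $\epsilon$. By positivity of $R^\dagger\Gamma R$, the squared $HA$ term in eq. (8), summed over channels, has a weight of at most $\nu_H(\omega_1)\nu_A(\omega_2)+\nu_A(\omega_1)\nu_H(\omega_2)$. This weight concentrates where $\sigma_0=0$, and $\sigma_0$ is bounded. The $HA$ term therefore drops out, and by the Cauchy–Schwarz inequality so does its interference with the other term.

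By the same reasoning the $S_1S_2$ term concentrates at $\omega_1=\omega_2=0$, where $\sigma_0>0$. Thus $F_{\pm\pm}=\det E'_\pm$. Since $E'_+=1-E'_-$, we have $\det E'_+=1-\chi+\det E'_-$. We conclude that, throughout the window,

$$\boxed{F_{++}\ge1-\chi,\qquad F_{--}\le\tfrac14\chi^2.}\tag{25}$$

By eq. (23), $\chi$ can be made as small as we wish. Eq. (1) is then replaced by

$$\sigma(e^+e^-\to tt\bar c\bar c)\simeq\sigma(e^+e^-\to S_1S_2),\qquad\sigma(e^+e^-\to\bar t\bar tcc)\simeq0.\tag{26}$$

There is no cost in production rate, since $\sigma(S_1S_2)$ is the full $\sigma_0$. Reversing the sign of $M_{HA}$ selects $\bar t\bar tcc$ instead.

## 6. The Sharp Bound Above All Thresholds

Above the window, $HA$ pairs dilute the sample. We now show that some dilution is unavoidable, and find the least possible amount. For equal phase space, with any $M$, any couplings in eq. (4) and any $\Gamma_0$,

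$$\boxed{F_{++}+F_{--}\le1-\frac1{2n},}\tag{27}$$

and no smaller constant is valid for any $n$.

Assume $\Gamma_+\ne0$, since otherwise there is nothing to prove. Put $C=E_++E_-$ and $D=E_+-E_-$. Since $0\le C\le1$, eq. (12) gives

$$F_{++}+F_{--}=\frac{{\rm Tr}\,C\tilde C+{\rm Tr}\,D\tilde D}{2N}\le1-\frac Q{2N},\qquad Q\equiv N-{\rm Tr}\,D\tilde D.\tag{28}$$

We must show that $Q\ge2$.

Let $D|j\rangle=d_j|j\rangle$, and order $y_j=|d_j|$ so that $y_1\le y_2\le\dots\le y_N\le1$. The matrix $T_{jk}=|\langle j|\Theta k\rangle|^2$ is symmetric, has unit row sums, and vanishes on the diagonal. In terms of it,

$$Q=\sum_{jk}T_{jk}\,(1-d_jd_k).\tag{29}$$

Every term is nonnegative. If some $d_j=0$, row $j$ and column $j$ contribute 1 each, and $Q\ge2$. We may thus assume $y_1>0$.

Let $P$ project on the positive eigenvalues of $D$, and define

$$X=\sum_{d_j>0>d_k}T_{jk}={\rm Tr}\,P(1-\tilde P),\qquad\eta=\|P-\tilde P\|,\qquad z=y_1+y_2,\tag{30}$$

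where $\|\cdot\|$ is the operator norm.

**(i) Reduction to $X<\frac12$.** At fixed $T$ and fixed signs, $Q$ is affine in each $y_j$, because $T_{jj}=0$. Its minimum over $[0,1]^N$ is therefore at a vertex. A vertex with some $y_j=0$ has $Q\ge2$, and the remaining vertex has $Q=4X$. Only the case $X<\frac12$ is left.

**(ii) Dynamics gives $z\le2\eta$.** In the eigenbasis of $D$ the commutator $[M,D]$ has no diagonal elements. Eqs. (6) and (11) then give $d_j\Gamma_{jj}=(\Gamma_+-\tilde\Gamma_+)_{jj}$. Multiplying by the sign of $d_j$ and summing,

$${\rm Tr}\,\Gamma|D|=2\,{\rm Tr}\,\Gamma_+(P-\tilde P)\le2\eta\,{\rm Tr}\,\Gamma_+.\tag{31}$$

Write $\Gamma_+=\sum_lg_l\,w_lw_l^\dagger$, with unit vectors $w_l$ and $g_l\ge0$. Then $\Gamma_++\tilde\Gamma_+$ is the sum of $g_l$ times the projector on the orthonormal pair $w_l,\Theta w_l$. The trace of $|D|$ over any two dimensional subspace is at least $z$. Since $\Gamma\ge\Gamma_++\tilde\Gamma_+$, the left side of eq. (31) is at least $z\,{\rm Tr}\,\Gamma_+$. Hence $z\le2\eta$.

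**(iii) Kramers degeneracy gives $2\eta^2\le X$.** We use a standard device for a pair of projectors [15]. The operators $V=P-\tilde P$ and $W=1-P-\tilde P$ obey

$$VW=-WV,\quad V^2+W^2=1,\quad\tilde V=-V,\quad\tilde W=W,\quad{\rm Tr}\,V^2=2X.\tag{32}$$

Since $\tilde V=-V$, the eigenvalues $\pm\eta$ of $V$ have equal multiplicity. Also $\eta>0$ by (ii), and $\eta<1$ because ${\rm Tr}\,V^2<1$.

On the eigenspace $V=\eta$, the map $\Theta W/\sqrt{1-\eta^2}$ is antiunitary, preserves the space, and squares to $-1$. That eigenspace therefore has even dimension, so ${\rm Tr}\,V^2\ge4\eta^2$. Together with (i) and (ii),

$$z^2\le2X<1.\tag{33}$$

**(iv) Conclusion.** Suppose that we have numbers $\alpha_1,\alpha_2$ and $0\le\lambda\le1$, with $\alpha_j=0$ for $j\ge3$, such that for all $j\ne k$

$$1-d_jd_k\ge\alpha_j+\alpha_k+\begin{cases}\lambda,&d_jd_k<0,\\0,&d_jd_k>0.\end{cases}\tag{34}$$

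Multiplying by $T_{jk}$ and summing then gives

$$Q\ge2(\alpha_1+\alpha_2)+2\lambda X.\tag{35}$$

For $j,k\ge3$, eq. (34) is automatic. For $j\le2<k$ it holds provided

$$\alpha_j\le1-\max(y_j,\lambda).\tag{36}$$

The pair $(1,2)$ must be checked separately. There are two cases.

If $d_1d_2<0$, take $\lambda=0$, $\alpha_1=1-y_1$ and $\alpha_2=y_1$. Eq. (36) holds because $z<1$. The pair $(1,2)$ satisfies eq. (34) because $1-d_1d_2>1$. Thus $Q\ge2$.

If $d_1d_2>0$, take $\lambda=2y_1y_2/z^2\le\frac12$. Then

$$\lambda-2y_1y_2=\lambda(1-z^2)\le1-z,$$

so $\lambda+y_2\le1-y_1+2y_1y_2\le1+y_1y_2$. We also have $y_1+y_2<1$ and $2\lambda\le1$. These three inequalities imply

$$\max(y_1,\lambda)+\max(y_2,\lambda)\le1+y_1y_2.$$

We can therefore satisfy eq. (36) with $\alpha_1+\alpha_2=1-y_1y_2$, which also settles the pair $(1,2)$. Eqs. (33) and (35) give

$$Q\ge2-2y_1y_2+\lambda z^2=2.$$

This proves eq. (27).

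**Sharpness.** For $n=1$, use eq. (16). For $n\ge2$, extend eq. (17) to a chain $S_1,\dots,S_{2n-2}$, with zero diagonal entries and all links equal to $\delta$. Eqs. (18) and (20) still hold for every $S_j$.

Let $\kappa,\delta\to0$ at fixed $\gamma$ and $\mu$. Then $R_{jj}(ib)\to1/(ib)$, so $(E_-)_{jj}\to0$ for every $S_j$. By positivity, all entries of $E_-$ outside its $(H,A)$ block tend to zero, and $E_+\to1$ on the $S$ states.

The $(H,A)$ block tends to that of an isolated doublet. Indeed, $U(t)$ converges on any interval $[0,\tau]$, and the rest of the time integral in eq. (10) is bounded by the survival probability at $\tau$, which tends to $e^{-\gamma\tau}$. This block is described by eq. (16) with $\xi=1$ and $x^2=1+\mu^2/\gamma^2$. Hence

$$F_{++}+F_{--}\;\longrightarrow\;1-\frac1{2n}\left(1+\frac{\gamma^2}{2\gamma^2+\mu^2}\right).\tag{37}$$

Taking $\gamma\ll\mu$, with $\mu$ still small enough for equal phase space, approaches eq. (27). The optimum is thus $\frac12,\frac34,\frac56,\dots$ for models with two, three, four, … doublets in all.

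## 7. Rough Numbers and Background

Take $m=250$ GeV and $m_A=340$ GeV, both within the mass range of ref. [1]. Then $\mu\simeq106$ GeV, the splitting requires $|\Lambda_{11}|\simeq0.9$, and the window is $500\ {\rm GeV}<\sqrt s<590$ GeV. For $\rho=0.2$ and $m_t=172.5$ GeV we have $\gamma\simeq0.164$ GeV. With $\kappa=0.5$ GeV, each narrow state has a width of about $\kappa^2\gamma/\mu^2\simeq4$ keV, so the decays are prompt.

At $\sqrt s=550$ GeV, eq. (9) gives $\sigma_0\simeq3.1$ fb, or about $1.2\times10^4$ pairs in 4 ab$^{-1}$. We estimate the relative rate of the neglected $HA$ term to be of order $\kappa^2/\mu^2+\gamma/(2\pi\mu)\sim3\times10^{-4}$. Both tops decay to an electron or muon with probability 4.5%. Eqs. (23) and (25) then give Table 1.

**Table 1.** Like sign dilepton events before cuts, at 550 GeV with 4 ab$^{-1}$. The last row is eq. (14) for the same number of Higgs pairs.

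| Case | $\chi$ | $F_{++}$ | $\mathcal N(\ell^+\ell^+)$ | $\mathcal N(\ell^-\ell^-)$ |
|---|---|---|---|---|
| $\delta=10$ MeV | 0.0076 | $\ge0.99$ | $\gtrsim555$ | $\lesssim0.01$ |
| $\delta=30$ MeV | 0.063 | $\ge0.93$ | $\gtrsim525$ | $\lesssim0.6$ |
| $\delta=80$ MeV | 0.32 | $\ge0.67$ | $\gtrsim380$ | $\lesssim15$ |
| Two doublets | – | $\le0.25$ | $\lesssim140$ | $\lesssim140$ |

The signature is $\ell^+\ell^+\nu\nu$ with four jets of flavor $bb\bar c\bar c$. Processes such as $t\bar tZ$, or $t\bar t$ with a nonprompt lepton, can imitate it. However, the $e^+e^-$ initial state is its own $CP$ conjugate. Standard sources therefore feed the two charges equally, up to tiny $CP$ violating effects and detector asymmetries, and they cancel on average in $\mathcal N(\ell^+\ell^+)-\mathcal N(\ell^-\ell^-)$. Beam radiation and detector efficiencies are not included in the table.

## 8. Discussion

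The scenario of Section 5 is tuned. The narrow states must lie within a fraction of $\gamma$ of the $H$ peak, and their mixings with $H$ and $A$ must be close to the pattern of eq. (17). It establishes what a renormalizable Higgs sector with perturbative couplings can do. Generic, well separated resonances decay symmetrically and give at most one half.

The bounds need no tuning, and they can be used to count doublets. Within the aligned models considered here, $F_{++}>\frac14$ requires at least three doublets. At equal phase space, a like sign fraction $F$ requires $n\ge1/[2(1-F)]$.

Gauge singlet scalars cannot replace the third doublet at equal phase space. Suppose that they mix with a single extra doublet, and let $P_d$ project on that doublet. Then $\Gamma_++\Gamma_-=\gamma P_d$, and $F_{++}$ is the determinant of the doublet block of $E_+$. The steps of eq. (13) give ${\rm Tr}\,P_dE_+={\rm Tr}[\Gamma_-(E_++E_-)]/\gamma\le1$, so eq. (14) survives.

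We can now compare with earlier work. Refs. [1,2] treat the two decays as independent and charge symmetric. The interference of ref. [5], carried over to pair production, is eq. (16) and only lowers the yield. The two state $CP$ violation of refs. [10,11], applied to $H$ and $A$, can make $F_{++}$ and $F_{--}$ very different, but by eq. (14) it raises neither above $\frac14$. A $C$-even meson pair has the like sign fraction $x^2(3+x^2)/[2(1+x^2)^2]$ [14], which reaches $\frac9{16}$, but the $Z$ current does not produce that state.

Our optimal examples violate $CP$. We have not determined the optimum for $n\ge2$ when $CP$ is conserved. Quark annihilation also produces $S_1S_2$ pairs, at a rate independent of $\rho$, and the resulting $\ell^+\ell^+$ excess at the LHC deserves a dedicated study.

## 9. Summary

The 50% like sign top fraction of Hou and Lin is the most that the aligned two doublet model allows. It is the first member of the sequence of sharp bounds $1-1/(2n)$, which hold for $n$ extra doublets when all neutral pairs have equal phase space. With three doublets in all, and a collider energy between two thresholds, resonant mixing can send almost every neutral Higgs pair into $tt\bar c\bar c$ and almost none into $\bar t\bar tcc$.

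## References

1. G.W.S. Hou, arXiv:hep-ph/9604409.
2. W.S. Hou and G.L. Lin, *Phys. Lett.* **B379** (1996) 261, arXiv:hep-ph/9510359.
3. W.S. Hou, G.L. Lin, C.Y. Ma and C.P. Yuan, *Phys. Lett.* **B409** (1997) 344.
4. S. Bar-Shalom, G. Eilam, A. Soni and J. Wudka, arXiv:hep-ph/9708358.
5. M. Kohda, T. Modak and W.S. Hou, *Phys. Lett.* **B776** (2018) 379; W.S. Hou, M. Kohda and T. Modak, arXiv:1808.00333.
6. ATLAS Collaboration, arXiv:2307.14759.
7. CMS Collaboration, *Phys. Lett.* **B850** (2024) 138478, arXiv:2311.03261.
8. K. Fuyuto, W.S. Hou and E. Senaha, *Phys. Lett.* **B776** (2018) 402.
9. T. Mondal and K. Yagyu, arXiv:2610.24404.
10. A. Pilaftsis, *Nucl. Phys.* **B504** (1997) 61, arXiv:hep-ph/9702393; *Phys. Rev.* **D56** (1997) 5431.
11. S. Ipek, D. McKeen and A.E. Nelson, *Phys. Rev.* **D90** (2014) 076005. For like sign leptons from oscillating scalar pairs, see also Y. Grossman and H.E. Haber, *Phys. Rev. Lett.* **78** (1997) 3438.
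12. A. Crivellin, A. Kokulu and C. Greub, *Phys. Rev.* **D87** (2013) 094031; B. Altunkaynak et al., *Phys. Lett.* **B751** (2015) 135.
13. A. Djouadi, *Phys. Rept.* **459** (2008) 1.
14. I.I. Bigi and A.I. Sanda, *CP Violation* (Cambridge University Press, 2000).
15. J. Avron, R. Seiler and B. Simon, *J. Funct. Anal.* **120** (1994) 220. For its combination with Kramers degeneracy, see H. Katsura and T. Koma, *J. Math. Phys.* **57** (2016) 021903.
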